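\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rs}{\mathbb{R}^3_*}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
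\title{Sharp uniform in time lower bounds for a quantum Boltzmann equation of bosons, without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quantum Boltzmann equation for the interaction between excited atoms and a condensate, with the full Bogoliubov dispersion law. For every nonzero solution, radial or not, we prove that the geometric mean over each sphere is bounded from below, uniformly in time, by a Bose--Einstein distribution times an explicit factor near the origin. No positivity of the initial datum and no lower bound on the condensate are assumed. If the condensate density is not integrable in time, the solution converges to equilibrium, and the temperature in the lower bound can be taken arbitrarily close to the equilibrium temperature, but not larger. For radial solutions the bounds are pointwise. For non-radial solutions we prove a pointwise bound when the collision frequency has at most Gaussian growth, and we show by an example that in general no pointwise bound holds.
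\end{abstract}

\section{Introduction}

Below the transition temperature, a dilute Bose gas consists of a condensate and a cloud of excited atoms. Kinetic equations for the cloud go back to Kirkpatrick and Dorfman \cite{KD}. At very low temperature the dominant collisions are those which involve the condensate: one excitation splits into two, or two merge into one. In the spatially homogeneous case, the distribution $f(t,p)$ of the excitations and the density $n_c(t)$ of the condensate solve
\begin{equation}\label{QB}
\partial_t f=n_c\,Q[f],\qquad \dot n_c=-n_c\int_{\RR^3}Q[f]\,dp,\qquad f(0)=f_0,\quad n_c(0)>0,
\end{equation}
where, with $f=f(p)$ and $f_j=f(p_j)$ for $j=1,2$,
\begin{align*}
Q[f](p)&=\iint\big(\mathcal R_{p,p_1,p_2}-\mathcal R_{p_1,p,p_2}-\mathcal R_{p_2,p,p_1}\big)\,dp_1dp_2,\\
\mathcal R_{p,p_1,p_2}&=\cK(p,p_1,p_2)\big(f_1f_2(1+f)-(1+f_1)(1+f_2)f\big),\\
\cK(p,p_1,p_2)&=|p|^\rho|p_1|^\rho|p_2|^\rho\,\delta(p-p_1-p_2)\,\delta\big(\cE(p)-\cE(p_1)-\cE(p_2)\big).
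\end{align*}
Here $\rho\in[1,2]$, and $\cE(p)=|p|\sqrt{1+|p|^2}$ is the Bogoliubov dispersion law. The usual low temperature approximation is $\rho=1$. We split the collision operator as
\begin{equation}\label{split}
Q[f]=\cB[f,f]+(1+f)\cA[f]-f\cL[f],\qquad \cL[f]=\nu+\cN[f],
\end{equation}
in which $\nu(p)=\iint\cK(p,p_1,p_2)\,dp_1dp_2$ and
\begin{align*}
\cB[f,g]&=\iint\big(\cK(p,p_1,p_2)+2\cK(p_1,p,p_2)\big)f_2\,g_1\,dp_1dp_2,\\
\cA[f]&=2\iint\cK(p_1,p,p_2)f_1\,dp_1dp_2,\\
\cN[f]&=2\iint\big(\cK(p,p_1,p_2)+\cK(p_1,p,p_2)\big)f_2\,dp_1dp_2 .
\end{align*}
We call $\cL[f]$ the collision frequency. The Bose--Einstein distributions
\begin{equation}\label{BE}
f_{\beta,u}(p)=\frac1{e^{\beta(\cE(p)-u\cdot p)}-1},\qquad \beta>0,\quad |u|\le1,
\end{equation}
are equilibria.

\bigskip

Systems of this type were studied by Arkeryd and Nouri \cite{AN} with truncated kernels, and by Alonso, Gamba and Tran \cite{AGT} for radial data and the phonon dispersion law. Radial solutions of models with additional collision operators are constructed in \cite{SofT,ST1}. Convergence to equilibrium is known for linearized and discrete versions \cite{ET,CT}, and the long time behavior of related isotropic three-wave equations is treated in \cite{ST2}. For the Boltzmann--Nordheim equation we refer to \cite{CL,LuoLiu} on convergence to equilibrium and to \cite{LiLu} on anisotropic solutions.

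The closest work to ours is that of Nguyen and Tran \cite{NT}. They proved that $f(t,p)\ge\theta_1e^{-\theta_2|p|^2}$ for $t\ge T>0$ under three hypotheses: $f$ is radial, $f_0\ge\theta_0>0$ near the origin, and $n_c\ge n_0>0$. We know of no later improvement. Radial symmetry is essential in their argument, since $\cL[f]$ consists of integrals of $f$ over surfaces, and in general these are not controlled by moments. In this paper we remove the three hypotheses, we find the sharp form of the bound, and we show that without symmetry it must be read in an averaged sense.

\bigskip

We now state the results. Let $\Rs=\RR^3\setminus\{0\}$ and $\mathbb L^1_m=L^1((1+\cE^m)dp)$. As in \cite{NT}, the existence of the solution is assumed. By a \emph{solution} on $[0,T_*)$, $T_*\le\infty$, we mean a pair $(f,n_c)$ with the following properties. The function $n_c$ is continuous, $f\ge0$ is continuous on $[0,T_*)\times\Rs$, and $f\in C([0,T_*);\mathbb L^1_1)$. On each compact interval $J\subset(0,T_*)$ and for each $p\ne0$, the functions $\cB[f,f]$, $\cA[f]$, $\cL[f]$ are integrable in time, \eqref{QB} holds in integrated form, and
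\begin{equation}\label{flux}
\int_J\int_{\RR^3}(1+\cE)f\cL[f]\,dp\,dt<\infty .
\end{equation}
Condition \eqref{flux} says that the weak formulation converges absolutely. The size of the integral enters none of our estimates.

With $\sigma(f)=(1+f)\log(1+f)-f\log f$, we introduce the total mass, the energy, the initial entropy and the effective time,
\[
\fM=n_c(0)+\int f_0\,dp,\quad \fE=\int\cE f_0\,dp,\quad \fS=\int\sigma(f_0)\,dp,\quad \tau(t)=\int_0^tn_c(s)\,ds .
\]
The function $\tau$ is strictly increasing (see Section \ref{sec-cons}). We write $d\omega$ for the uniform probability measure on $\Sph$, and
\begin{equation}\label{defF}
F(t,p)=\exp\Big(\int_{\Sph}\log f(t,|p|\omega)\,d\omega\Big)
\end{equation}
for the geometric mean of $f$ over spheres. If $f$ is radial, then $F=f$.

\begin{theorem}\label{thm-main}
Let $(f,n_c)$ be any solution with $f_0\not\equiv0$, and let $\tau_0>0$. There are $\theta,\beta>0$, depending only on $\rho,\tau_0,\fM,\fE,\fS$, such that
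\begin{equation}\label{main}
F(t,p)\ge\theta\,\frac{\min\{1,\tau(t)|p|^\rho\}}{e^{\beta\cE(p)}-1}\qquad\text{whenever }\tau(t)\ge\tau_0,\ p\ne0 .
\end{equation}
If $\rho=1$, or if $f_0\ge\theta_0>0$ near the origin, there are also $\theta_1,\theta_2>0$ such that $F(t,p)\ge\theta_1e^{-\theta_2|p|^2}$ for the same $t$ and $p$.
\end{theorem}

Taking $\tau_0=\tau(T)$, we cover all $t\ge T$. The next result identifies the best exponent. Its hypothesis holds, in particular, if $n_c\ge n_0>0$ for all time.

\begin{theorem}\label{thm-sharp}
Let $(f,n_c)$ be a solution on $[0,\infty)$ with $f_0\not\equiv0$ and $\int_0^\infty n_c\,dt=\infty$. Then exactly one equilibrium $f_\infty=f_{\beta_\infty,u_\infty}$ has the energy and the momentum of $f_0$, and
\[
\lim_{t\to\infty}\int_{\RR^3}\cE\,|f(t)-f_\infty|\,dp=0 .
\]
For every $\beta>\beta_\infty$, the bound \eqref{main} holds with some $\theta,\tau_0>0$. For $0<\beta<\beta_\infty$ it fails for all $\theta,\tau_0>0$.
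\end{theorem}

The last two results answer the question of whether $F$ can be replaced by $f$ when $f$ is not radial.

\begin{theorem}\label{thm-point}
In the setting of Theorem \ref{thm-main}, assume that
\begin{equation}\label{freq}
\cL[f](t,p)\le M|p|^{\rho-1}e^{M|p|^2}\qquad\text{for all }t>0,\ p\ne0 .
\end{equation}
This is the case, for instance, if $f\le C|p|^{-2}(1+|p|)^{-5}$. Then there are $\theta_1,\theta_2>0$, depending only on $M,\rho,\tau_0,\fM,\fE,\fS$, such that
\[
f(t,p)\ge\theta_1\min\{1,\tau(t)|p|^{\rho-1}\}\,e^{-\theta_2|p|^2}\qquad\text{whenever }\tau(t)\ge\tau_0,\ p\neq0 .
\]
If $f_0\ge\theta_0>0$ near the origin, the minimum can be omitted, after decreasing $\theta_1$.
\end{theorem}

\begin{theorem}\label{thm-counter}
Let $G:\Rs\to(0,\infty)$ be any function. There is a solution on $[0,\infty)$ with
\[
f_0\in C^\infty(\Rs),\qquad f_0\ge(1+\cE)^{-4}e^{-\cE},\qquad \sup_{t\ge0}\int e^{\cE}f(t)\,dp<\infty,
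\]
and a sequence $v_j\to\infty$ in $\RR^3$, such that $f(t,v_j)/G(v_j)\to0$ for every $t>0$.
\end{theorem}

\begin{remark}
Near the origin the right side of \eqref{main} is of order $\min\{\tau(t)|p|^{\rho-1},|p|^{-1}\}$. Both powers are optimal: the second by \eqref{BE}, and the first by Remark \ref{rem-opt}. Hence for $\rho>1$ a Gaussian bound does require some positivity of $f_0$ at the origin, as pointed out in \cite{NT}. For $\rho=1$ it requires none on $\Rs$, because the gain term does not tend to zero as $p\to0$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm-main} uses \eqref{flux} only through the conservation laws, the H-theorem, and the local integrability in $t>0$ of $\int(1+\cE)^{3/2}f\,dp$. For the solutions considered in \cite{NT}, these are Corollaries 2.1, 2.2 and Proposition 4.1 of that paper.
\end{remark}

\begin{remark}
Our constants come from a compactness argument and are not explicit. In Theorem \ref{thm-counter}, $f_0$ is unbounded at infinity and $n_c$ is integrable in time. We do not know whether \eqref{freq} holds for all time whenever $f_0$ is bounded and rapidly decreasing.
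\end{remark}

\bigskip

For the classical Boltzmann equation, lower bounds were first obtained by Carleman \cite{Car}. Pulvirenti and Wennberg \cite{PW} reached the Gaussian rate, with constants depending on mass, energy and entropy, and Mouhot \cite{Mou} treated inhomogeneous solutions under a priori bounds. These proofs, like that of \cite{NT}, combine a pointwise bound on the collision frequency with a spreading property of the gain term. Our Lemma \ref{lem-high} is a version of their iteration.

Here no pointwise bound on the collision frequency is available, and we work with $\log f$ instead. In its equation the damping term $\cL[f]-\cA[f]$ is affine in $f$, and its spherical mean is controlled by mass and energy thanks to a cancellation. (For radial functions and the phonon law, such a cancellation is used in \cite[Section 5]{AGT}.) Jensen's inequality then shows that $F$ is a supersolution of a radial equation. To see that $F$ does not degenerate, we spread the integrability of $\log f$ from a set of positive measure, supplied by the entropy, to all of $\Rs$. The use of logarithms follows Moser \cite{Mos}, and the spreading argument is modeled on Bony's maximum principle \cite{Bony}.

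\bigskip

The paper is organized in the following way.
\begin{itemize}
\item Section \ref{sec-cons} contains the conservation laws and the H-theorem.
\item Section \ref{sec-surf} gives exact formulas for the integrals on the energy surfaces.
\item Section \ref{sec-log} contains the estimates on $\log f$.
\item Theorems \ref{thm-main} and \ref{thm-point} are proved in Section \ref{sec-low}, Theorem \ref{thm-sharp} in Section \ref{sec-sharp}, and Theorem \ref{thm-counter} in Section \ref{sec-counter}.
\end{itemize}

\section{Conservation laws and entropy}\label{sec-cons}

Let $\cT$ be the set of \emph{triads}, that is, of $(p,p_1,p_2)\in(\Rs)^3$ with $p=p_1+p_2$ and $\cE(p)=\cE(p_1)+\cE(p_2)$. It carries the measure $d\mu=\cK\,dp\,dp_1dp_2$. We set
\[
h=\sigma'(f)=\log(1+1/f)\in(0,\infty],\qquad\text{so that}\quad f\ge e^{-h},
\]
and on $\cT$ we define
\begin{align*}
R&=f_1f_2-f(1+f_1+f_2)=(1+f)(1+f_1)(1+f_2)\big(e^{-h_1-h_2}-e^{-h}\big),\\
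D&=R\,(h-h_1-h_2)\in[0,\infty],
\end{align*}
with $D=0$ where $R=0$. Throughout, $0\cdot\infty=0$. By \eqref{flux}, the function $(1+\cE(p))\big(f_1f_2+f(1+f_1+f_2)\big)$ is integrable on $J\times\cT$. Exchanging variables therefore gives
\begin{equation}\label{weak}
\int Q[f]\varphi\,dp=\int_\cT R\,(\varphi-\varphi_1-\varphi_2)\,d\mu\qquad\text{if }|\varphi|\le C(1+\cE).
\end{equation}
Thus energy and momentum are conserved. Since $\int Q[f]\,dp$ is locally integrable in $t>0$, the second equation in \eqref{QB} shows that $n_c$ stays positive. Moreover $n_c+\int f\,dp=\fM$.

We may therefore use $\tau$ as the time variable. \emph{From now on we call it $t$}, so that
\begin{equation}\label{auto}
\partial_tf=Q[f],\qquad \int f\,dp\le\fM,\qquad\int\cE f\,dp=\fE .
\end{equation}
All times are understood to lie in the interval of existence.

Maximizing $\sigma(f)-\eps\cE f$ over $f\ge0$ gives
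\begin{equation}\label{legendre}
fh\le\sigma(f)\le\eps\cE f+\ell_\eps,\qquad \ell_\eps=-\log(1-e^{-\eps\cE})\in L^1(\RR^3).
\end{equation}
In particular, the entropy $\cS[f]=\int\sigma(f)\,dp$ is bounded in time.

\begin{lemma}[H-theorem]\label{lem-H}
For $0\le t_1<t_2$, we have $\cS[f(t_2)]\ge\cS[f(t_1)]+\int_{t_1}^{t_2}\int_\cT D\,d\mu\,dt$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume $t_1>0$. Let $\sigma_n(0)=0$, $\sigma_n'=\min\{\sigma',n\}$, and $h^n=\min\{h,n\}$. By \eqref{weak},
\[
\int\sigma_n(f(t_2))\,dp-\int\sigma_n(f(t_1))\,dp=\int_{t_1}^{t_2}\int_\cT R\,(h^n-h^n_1-h^n_2)\,d\mu\,dt .
\]
The integrand tends to $D$. It is nonnegative unless $R>0$ and $h_1+h_2>n$, and in that case it is at least
\[
-nf_1f_2\ge-2f_1f_2\big(h_1\one_{\{h_1>n/2\}}+h_2\one_{\{h_2>n/2\}}\big).
\]
Now $f_1h_1f_2\le\cE(p_1)f_1f_2+\ell_1(p_1)f_2$. This is integrable by \eqref{flux}, since $\cN[\ell_1]\le C(1+\nu)$ by \eqref{nu} and \eqref{trace} below. The lemma follows from Fatou's lemma on the right and monotone convergence on the left.
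\end{proof}

\begin{corollary}\label{cor-seed}
There are a compact set $K_0\subset\Rs$ and $L>0$, depending only on $\fE$ and $\fS$, such that $|\{p\in K_0:h(t,p)\le L\}|\ge1/L$ for all $t$.
\end{corollary}

\begin{proof}
Take $\eps=\fS/(2\fE)$. By Lemma \ref{lem-H} and \eqref{legendre}, $\int\min\{\sigma(f),\ell_\eps\}\,dp\ge\fS/2$. Choose $\eta>0$ and $K_0$ so that $\int\min\{\sigma(\eta),\ell_\eps\}\,dp$ and $\int_{\RR^3\setminus K_0}\ell_\eps\,dp$ are at most $\fS/8$. Then the integral of $\ell_\eps$ over $K_0\cap\{f\ge\eta\}$ is at least $\fS/4$, and $\ell_\eps$ is bounded on $K_0$.
\end{proof}

\section{Energy surfaces}\label{sec-surf}

We use the energy as radial variable. We write $p=k(x)\omega$ with $x=\cE(p)$ and $\omega\in\Sph$, and accordingly $\varphi(p)=\varphi(x,\omega)$, or $\varphi(x)$ if $\varphi$ is radial. The spherical mean is denoted by $\av\varphi(x)$. Since
\[
k(x)^2=\sqrt{x^2+1/4}-1/2,
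\]
the function $k^2$ is strictly convex, $(k^2)'\le1$, and $x-\frac12\le k^2\le x$. The function $k$ is increasing and strictly concave, with $k'(0)=1$. Set
\[
\kappa(x)=2\pi k^{\rho-1},\qquad a(x)=k^{\rho+1}k'=\frac{x\,k^\rho}{\sqrt{1+4x^2}} .
\]
Using $k'/k\le1/x$ and $\rho\le2$, we find
\begin{equation}\label{abounds}
0<a'\le\frac{3a}x\le3,\qquad a\le x^{\rho/2},\qquad a\ge c_\eps x^{\rho/2}\ \text{ for }x\ge\eps .
\end{equation}

The energy surfaces are
\[
S_p=\{q:(p,q,p-q)\in\cT\},\qquad S'_p=\{q:(p+q,p,q)\in\cT\}.
\]
We write $d\mu_p$ for the measures induced on them by $\cK(p,q,\cdot)$ and $\cK(\cdot,p,q)$. For $y,z>0$, concavity and convexity give
\[
k(y)^2+k(z)^2<k(y+z)^2<(k(y)+k(z))^2 .
\]
Hence, up to a unique rotation, there is exactly one triad with energies $(y+z,y,z)$, and the angles between its three momenta lie in $(0,\pi/2)$. The cosines of these angles are given by
\[
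\chi_1(x,y)=\frac{k(x)^2+k(y)^2-k(|x-y|)^2}{2k(x)k(y)},\qquad
\chi_2(x,y)=\frac{k(x+y)^2-k(x)^2-k(y)^2}{2k(x)k(y)} .
\]
For a function $\varphi$ on $\Sph$, let $T_\chi\varphi(\omega)$ be its mean over the circle $\{\xi:\xi\cdot\omega=\chi\}$.

\begin{lemma}\label{lem-surf}
For $p=k(x)\omega$ and $\varphi\ge0$,
\begin{align*}
\int_{S_p}\varphi(q)\,d\mu_p&=\kappa(x)\int_0^xa(y)a(x-y)\,T_{\chi_1(x,y)}\varphi(y,\cdot)(\omega)\,dy,\\
\int_{S'_p}\varphi(q)\,d\mu_p&=\kappa(x)\int_0^\infty a(y)a(x+y)\,T_{\chi_2(x,y)}\varphi(y,\cdot)(\omega)\,dy,\\
\int_{S'_p}\varphi(p+q)\,d\mu_p&=\kappa(x)\int_x^\infty a(y)a(y-x)\,T_{\chi_1(x,y)}\varphi(y,\cdot)(\omega)\,dy .
\end{align*}
In the coordinates $(y,z,\Omega)\in(0,\infty)^2\times SO(3)$ on $\cT$, with $d\Omega$ the Haar probability measure,
\[
d\mu=8\pi^2a(y)a(z)a(y+z)\,dy\,dz\,d\Omega .
\]
The three projections $\cT\to\Rs$ are submersions.
\end{lemma}

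\begin{proof}
Let $r_1=|q|$, $r_2=|p\mp q|$, and let $\vartheta$ be the angle of $q$ around the axis $p$. Then $dq=|p|^{-1}r_1r_2\,dr_1dr_2\,d\vartheta$. Substitute $r_1=k(y)$, $r_2=k(z)$ and integrate the remaining delta function in $z$. This gives the three formulas. The last two statements follow from $dp=4\pi k^2k'\,dx\,d\omega$ and from the transitivity of $SO(3)$ on $\Sph$.
\end{proof}

Together with \eqref{abounds}, the lemma yields
\begin{equation}\label{nu}
\nu(x)\le\kappa(x)x^{1+\rho},\qquad \nu(x)\ge c\,\kappa(x)x^{1+\rho}\ \text{ for }x\ge1,
\end{equation}
and, for radial $g\ge0$,
\begin{equation}\label{trace}
\cN[g]+\cA[g]\le C\kappa(x)(1+x)^{\rho/2}\int|q|^{\rho-1}(1+\cE(q))^{\rho/2}g(q)\,dq .
\end{equation}
These bounds justify the example given after \eqref{freq}. For a general solution, $\av{\cN[f]}=\cN[\av f]$ and $\av{\cA[f]}=\cA[\av f]$. Both are locally integrable in $t>0$, locally uniformly in $x\ge0$, by \eqref{flux}, \eqref{nu} and \eqref{trace}.

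\begin{lemma}\label{lem-damp}
Let $\gamma=\cL[f]-\cA[f]$. For almost every $t$ and all $x>0$,
\[
\av\gamma(t,x)\le\Gamma(x):=(1+\fM+\fE)\,\kappa(x)\,x\,(1+x)^\rho .
\]
\end{lemma}

\begin{proof}
Extend $a$ to $\RR$ as an odd function. By Lemma \ref{lem-surf},
\[
\av\gamma(x)=\nu(x)+2\kappa(x)\int_0^\infty\big[a(y+x)-a(y-x)\big]a(y)\av f(y)\,dy .
\]
The bracket is at most $6x$ by \eqref{abounds}, and $4\pi\int a\av f\,dy=\int|p|^{\rho-1}f\,dp\le\fM+\fE$.
\end{proof}

\begin{lemma}\label{lem-trans}
Given $p,e\in\Rs$, there is $q\in S_p$ such that neither $\nabla\cE(p)-\nabla\cE(q)$ nor $\nabla\cE(p)-\nabla\cE(p-q)$ is parallel to $e$.
\end{lemma}

\begin{proof}
Take any $q\in S_p$. Since $\nabla\cE(v)$ is a positive multiple of $v$, both vectors have a nonzero component orthogonal to $p$. Rotate $q$ around the axis $p$. The two vectors rotate with it, so each is parallel to $e$ for at most two angles.
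\end{proof}

\section{Logarithmic estimates}\label{sec-log}

We first show that the geometric mean is a supersolution.

\begin{proposition}\label{prop-duh}
For $0\le t_1\le t_2$ and $x>0$,
\begin{equation}\label{duh}
F(t_2,x)\ge e^{-\Gamma(x)(t_2-t_1)}F(t_1,x)+\int_{t_1}^{t_2}e^{-\Gamma(x)(t_2-t)}\big(\cA[F]+\cB[F,F]\big)(t,x)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $0<\eps<1$ and $F_\eps=\exp\av{\log(f+\eps)}$. Since $\frac{1+f}{f+\eps}=1+\frac{1-\eps}{f+\eps}$ and $\frac f{f+\eps}\le1$, formula \eqref{split} gives
\[
\partial_t\log(f+\eps)\ge(1-\eps)\frac{\cA[f]+\cB[f,f]}{f+\eps}-\gamma .
\]
Take the spherical mean. For fixed energies, each momentum of a triad is uniformly distributed on its sphere under $d\Omega$. Hence Jensen's inequality gives
\[
\int_{SO(3)}\frac{f(p_1)f(p_2)}{f(p)+\eps}\,d\Omega\ge\frac{F(y)F(z)}{F_\eps(y+z)},
\]
and likewise for the other two gain terms. By Lemma \ref{lem-damp}, the continuous function $V(t)=\log F_\eps(t,x)+\Gamma(x)t$ is therefore nondecreasing, with
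\[
V'\ge(1-\eps)e^{\Gamma(x)t-V}\big(\cA[F]+\cB[F,F]\big)\qquad\text{almost everywhere}.
\]
Now use $e^{V(t_2)}-e^{V(t_1)}\ge\int_{t_1}^{t_2}e^VV'\,dt$ and let $\eps\to0$, so that $F_\eps\downarrow F$.
\end{proof}

Inequality \eqref{duh} does not exclude $F\equiv0$, and indeed $F(0,\cdot)\equiv0$ if $f_0$ vanishes on an open cone. The next lemma provides the spreading in angle.

\begin{lemma}\label{lem-spread}
Let $h^n:\Rs\to[0,\infty]$ be Borel functions such that, on $\cT$,
\begin{equation}\label{static}
h^n(p_1)\le2h^n(p)+Z^n,\qquad h^n(p)\le2h^n(p_1)+2h^n(p_2)+Z^n,
\end{equation}
where $Z^n\ge0$ is bounded in $L^4_{\rm loc}(\cT)$. Assume that for some compact $K_0\subset\Rs$ and $L>0$, the sets $A_n=K_0\cap\{h^n\le L\}$ have measure at least $1/L$. Then a subsequence of $h^n$ is bounded in $L^4_{\rm loc}(\Rs)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\one_{A_n}dp$ converges weakly, and let $v_0$ be in the support of the limit. Then $\liminf|A_n\cap W|>0$ for every neighborhood $W$ of $v_0$. Let $U$ be the open set of points of $\Rs$ having a neighborhood $W$ with $\limsup\|h^n\|_{L^4(W)}<\infty$. We show that $U=\Rs$.

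We shall use the following consequence of the local form of a submersion $\pi$. If a measure with smooth positive density is restricted to a small neighborhood of a point $m$, then its image under $\pi$ has a bounded density, which is bounded from below near $\pi(m)$. Integrating the fourth power of \eqref{static} over a small neighborhood of a triad, we obtain two rules:
\begin{equation}\label{rules}
p\in U\ \Longrightarrow\ S_p\subset U;\qquad\quad q\in S_p\ \text{ and }\ q,\,p-q\in U\ \Longrightarrow\ p\in U .
\end{equation}

\medskip\noindent{\bf $U$ is not empty.} Put $H(p,q)=\cE(p)-\cE(q)-\cE(p-q)$. Both partial gradients of $H$ are nonzero when $q\in S_p$, since the momenta of a triad are pairwise non-parallel. Take $q_0\in S_{v_0}$. By Lemma \ref{lem-trans}, there is $p_0\in S_{q_0}$ such that the gradients in $q$ of $H(v_0,q)$ and $H(q,p_0)$ are linearly independent at $q_0$. Near $(v_0,q_0,p_0)$, the set
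\[
\{(v,q,p):H(v,q)=H(q,p)=0\}
\]
is then a manifold of dimension $7$. Its projection to $(v,p)\in\RR^6$ is a submersion, and so are its two projections to $\cT$. On the part where $v\in A_n$, the first inequality in \eqref{static}, applied twice, gives
\[
h^n(p)\le4L+2Z^n(v,q,v-q)+Z^n(q,p,q-p).
\]
Integrating the fourth power, we find neighborhoods $W$ of $v_0$ and $W'$ of $p_0$ such that $|A_n\cap W|\int_{W'}(h^n)^4\,dp\le C$. Hence $p_0\in U$.

\medskip\noindent{\bf $U$ has no boundary in $\Rs$.} Otherwise there is an open ball contained in $U$ whose boundary contains a point $p\in\Rs\setminus U$. Let $e$ be the normal to the ball at $p$, and take $q\in S_p$ from Lemma \ref{lem-trans}. The surface $\{p':H(p',q)=0\}$ passes through $p$ with normal $\nabla\cE(p)-\nabla\cE(p-q)$, which is not parallel to $e$. It therefore enters the ball, and the first rule in \eqref{rules} gives $q\in U$. In the same way $p-q\in U$. The second rule now gives $p\in U$, a contradiction.

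Since $\Rs$ is connected, $U=\Rs$. Finally, discard the finitely many $n$ with $|A_n\cap W|=0$. The same argument then applies with $\sup$ in place of $\limsup$ in the definition of $U$.
\end{proof}

\begin{proposition}\label{prop-log}
Every compact interval $J$ of positive times, of length $\delta>0$, contains a set $J'$ of measure at least $\delta/2$ such that
\[
\|h(t)\|_{L^4(K)}\le C(K,\delta,\rho,\fM,\fE,\fS)\qquad\text{for all }t\in J'\text{ and all compact }K\subset\Rs .
\]
\end{proposition}

\begin{proof}
For $0<\eps<1$, let
\[
\Theta(f)=\int_0^f\frac{ds}{\sqrt{(s+\eps)(1+s)}}\le1+f,\qquad m_\eps=(1+f)\Theta'(f)=\sqrt{\frac{1+f}{f+\eps}}\ge1 .
\]
Since $f\Theta'\le1$, we have $\Theta'\ge m_\eps-1$, and \eqref{split} gives
\[
\partial_t\Theta(f)\ge(m_\eps-1)\big(\cA[f]+\cB[f,f]\big)-\gamma .
\]
Integrate over $J\times\{\cE\le j\}$, use Lemma \ref{lem-damp} and \eqref{auto}, and let $\eps\to0$, so that $m_\eps\uparrow e^{h/2}$. Recalling that $f\ge e^{-h}$, we obtain
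\[
\int_J\int_{\cT\cap\{\cE(p)\le j\}}Y\,d\mu\,dt\le C_j,\qquad Y=(e^{h_1/2}-1)e^{-h}+(e^{h/2}-1)e^{-h_1-h_2},
\]
with $C_j=C(j,\delta,\rho,\fM,\fE)$. Let $J'$ be the set of times in $J$ at which
\[
\sum_{j\ge1}2^{-j}C_j^{-1}\int_{\cT\cap\{\cE(p)\le j\}}Y\,d\mu\le\frac2\delta .
\]
Then $|J'|\ge\delta/2$. Moreover $e^{h_1/2}\le(1+Y)e^h$ and $e^{h/2}\le(1+Y)e^{h_1+h_2}$. So $h$ satisfies \eqref{static} with $Z=2\log(1+Y)$, and $Z^4\le CY$.

If the asserted bound failed for some $K$, there would be a sequence of solutions with the same parameters, and of times in the corresponding sets $J'$, along which $\|h\|_{L^4(K)}\to\infty$. This contradicts Corollary \ref{cor-seed} and Lemma \ref{lem-spread}.
\end{proof}

\section{Uniform lower bounds}\label{sec-low}

The function $\Gamma$ is increasing, and $\Gamma(x)\ge x$ for $x\ge1$. By Lemma \ref{lem-surf} and \eqref{abounds}, there is $c_0=c_0(\rho,\fM,\fE)\in(0,1)$ such that
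\begin{equation}\label{gain}
\cB[F,F](x)\ge2c_0\,\Gamma(x)\,\frac3x\int_{x/3}^{2x/3}F(y)F(x-y)\,dy,\qquad x\ge1 .
\end{equation}
This carries a lower bound to high energies with no loss in the exponent.

\begin{lemma}\label{lem-high}
Let $X\ge1$. If $c_0F(t,x)\ge e^{-\beta x}$ for $t\ge t_0$ and $X\le x\le3X$, then the same inequality holds for $t\ge t_0+1/X$ and all $x\ge X$.
\end{lemma}

\begin{proof}
Let $X_n=3(3/2)^nX$ and $t_{n+1}=t_n+1/X_n$, so that $t_n\le t_0+1/X$. Suppose that the inequality holds for $t\ge t_n$ on $[X,X_n]$. Let $t\ge t_{n+1}$ and $x\in[X_n,X_{n+1}]$. Then $[x/3,2x/3]\subset[X,X_n]$ and $\Gamma(x)(t-t_n)\ge1$. By \eqref{duh} and \eqref{gain},
\[
F(t,x)\ge2c_0(1-e^{-1})\,c_0^{-2}e^{-\beta x}\ge c_0^{-1}e^{-\beta x}.
\]
The lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

We may assume $\tau_0\le1$. Set $X=2/\tau_0$. The constants $c,C$ below depend only on $\rho,\tau_0,\fM,\fE,\fS$.

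\medskip\noindent{\bf Case 1: $x\le3X$.} Let $t\ge\tau_0/4$. By Proposition \ref{prop-log}, there is $t'\in[t-\tau_0/8,t]$ with $\int_{3X+1}^{3X+2}\av h(t',y)\,dy\le C$. Since $F\ge e^{-\av h}$, Jensen's inequality and the first term of \eqref{duh} give
\[
\int_{3X+1}^{3X+2}F(t,y)\,dy\ge c .
\]
By Lemma \ref{lem-surf}, it follows that $\cA[F](t,x)\ge c\kappa(x)$ for $x\le3X$ and $t\ge\tau_0/4$. On this range of $x$, $\kappa(x)$ is comparable to $x^{\rho-1}$ and $\Gamma(x)$ to $x^\rho$. Applying \eqref{duh} on $[t/2,t]$, we get
\begin{equation}\label{low}
F(t,x)\ge c\kappa(x)\frac{1-e^{-\Gamma(x)t/2}}{\Gamma(x)}\ge c\,\frac{\min\{1,tx^\rho\}}x,\qquad t\ge\frac{\tau_0}2,\quad x\le3X .
\end{equation}

\medskip\noindent{\bf Case 2: $x\ge X$.} By \eqref{low}, the hypothesis of Lemma \ref{lem-high} holds with $t_0=\tau_0/2$ and some $\beta\ge1$. Hence $F(t,x)\ge e^{-\beta x}$ for $t\ge\tau_0$ and $x\ge X$. Since $x\ge|p|$ and $e^{\beta x}-1\ge x$, the two cases together prove \eqref{main}.

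\medskip\noindent{\bf The Gaussian bound.} As $\cE\le|p|^2+\frac12$, the bound \eqref{main} is Gaussian outside any neighborhood of the origin, and on all of $\Rs$ if $\rho=1$. Suppose that $f_0\ge\theta_0$ for $|p|\le R_0\le1$, and take such a $p$. If $t|p|^\rho\ge1$, then $F\ge c$ by \eqref{main}. If $t|p|^\rho\le1$, then $F\ge\theta_0e^{-\Gamma t}\ge\theta_0e^{-C}$ by \eqref{duh}. \qed

\subsection{Proof of Theorem \ref{thm-point}}

Constants may now depend on $M$ as well. Since $h\le f-\log f$, Theorem \ref{thm-main} and \eqref{auto} give
\begin{equation}\label{hmean}
\int_{X'}^{X'+1}\av h(t,z)\,dz\le CX',\qquad X'\ge1,\quad t\ge\tau_0/4 .
\end{equation}
We pass from spheres to points by using the linear gain term twice.

If $y\ge3(1+x)$, the bounds on $k$ give
\[
\chi_1(x,y)^2\le\frac{x^2}{k(x)^2k(y)^2}=\frac{1+k(x)^2}{k(y)^2}\le\frac12 .
\]
Let $\chi^2,\chi'^2\le\frac12$ and $b=\sqrt{(1-\chi^2)(1-\chi'^2)}\in[\frac12,1]$. Then $T_\chi T_{\chi'}\varphi(\omega)$ is the mean of $\varphi(\xi)$ for a law which is invariant under rotations about $\omega$, and under which $\xi\cdot\omega=\chi\chi'+b\cos\vartheta$ with $\vartheta$ uniform. This law has density at least $2/\pi$ with respect to $d\omega$ on a zone of measure $b$. Jensen's inequality on the zone yields
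\begin{equation}\label{twostep}
T_\chi T_{\chi'}f(z,\cdot)(\omega)\ge\pi^{-1}e^{-2\av h(z)}\qquad\text{for every }\omega\in\Sph .
\end{equation}

Fix $p=k(x)\omega$, and set $X=3(1+x)$ and $X'=3(2+X)$. By \eqref{freq}, we have $\cL[f]\le1/\delta$ on $\{X\le\cE\le X+1\}$, with some $\delta=ce^{-Cx}\le\tau_0/4$. Since $\partial_tf\ge\cA[f]-\cL[f]f$, on this shell $f(t)\ge e^{-1}\int_{t-\delta}^t\cA[f](s)\,ds$ for $t\ge\tau_0/2$. By Lemma \ref{lem-surf}, \eqref{twostep}, Jensen's inequality and \eqref{hmean},
\begin{align*}
\cA[f](t,p)&\ge c\kappa(x)\int_{t-\delta}^t\int_X^{X+1}\int_{X'}^{X'+1}T_{\chi_1(x,y)}T_{\chi_1(y,z)}f(s,z,\cdot)(\omega)\,dz\,dy\,ds\\
&\ge c|p|^{\rho-1}e^{-C|p|^2}.
\end{align*}
Integrating $\partial_tf\ge\cA[f]-\cL[f]f$ at the point $p$ over $[t/2,t]$, we obtain for $t\ge\tau_0$
\[
f(t,p)\ge c|p|^{\rho-1}e^{-C|p|^2}\min\big\{t,\,|p|^{1-\rho}e^{-M|p|^2}\big\},
\]
which is the claim. Finally, if $f_0(p)\ge\theta_0$, $|p|\le1$ and $t|p|^{\rho-1}\le1$, then $f(t,p)\ge\theta_0\exp(-Me^M)$ by \eqref{freq}. This gives the last statement. \qed

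\section{The optimal exponent}\label{sec-sharp}

In this section we prove Theorem \ref{thm-sharp}. By hypothesis, \eqref{auto} holds for all $t\ge0$. We use two classical facts. By the Funk--Hecke formula, $T_\chi$ multiplies spherical harmonics of degree $l$ by the Legendre polynomial $P_l(\chi)$. By Bernstein's inequality \cite[Theorem 7.3.3]{Sz},
\begin{equation}\label{bern}
|P_l(\chi)|\le l^{-1/2}(1-\chi^2)^{-1/4},\qquad l\ge1 .
\end{equation}
Thus $T_\chi$ maps $H^{-1/4}(\Sph)$ to $H^{1/4}(\Sph)$, and the embedding $H^{1/4}(\Sph)\subset L^{8/3}(\Sph)$ and its dual give
\begin{equation}\label{improve}
\int_{\Sph}\varphi\,T_\chi\psi\,d\omega\le C(1-\chi^2)^{-1/4}\|\varphi\|_{L^{8/5}}\|\psi\|_{L^{8/5}} .
\end{equation}

Fix $\delta>0$. By Lemma \ref{lem-H}, $\int_0^\infty\int_\cT D\,d\mu\,dt<\infty$. With Proposition \ref{prop-log}, we can therefore choose $t_n\in[n\delta,(n+1)\delta]$ such that $h^n=h(t_n)$ is bounded in $L^4_{\rm loc}(\Rs)$ and $\int_\cT D(t_n)\,d\mu\to0$. We write $f^n=f(t_n)$.

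\begin{lemma}\label{lem-limit}
Every subsequence of $h^n$ has a further subsequence which converges, in $L^2_{\rm loc}(\Rs)$ and almost everywhere, to $\beta(\cE-u\cdot p)$ for some $\beta>0$ and $|u|\le1$.
\end{lemma}

\begin{proof}
Let $\Delta=h-h_1-h_2$. Since $D\ge e^{-h-h_1-h_2}\Delta^2$, we have $\Delta^n\to0$ locally in measure. By the $L^4$ bound, $\Delta^n\to0$ in $L^2_{\rm loc}(\cT)$.

Let $h_{lm}(x)$ be the coefficients of $h(x,\cdot)$ in a real orthonormal basis of spherical harmonics. Let $e_0,e_1,e_2$ be the directions of a triad with energies $x=y+z$, $y$, $z$. By the Funk--Hecke formula,
\[
\int_{SO(3)}\Delta^2\,d\Omega=\sum_{l,m}\mathbf h_{lm}\cdot G_l\mathbf h_{lm},\qquad G_l=\big(P_l(e_i\cdot e_j)\big)_{0\le i,j\le2},
\]
where $\mathbf h_{lm}=(h_{lm}(x),-h_{lm}(y),-h_{lm}(z))$. The matrix $(2l+1)G_l$ is the Gram matrix of the evaluations at $e_0,e_1,e_2$ on the harmonics of degree $l$.

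For $l\ge2$, these evaluations are linearly independent. Indeed, the three points lie on a great circle, at angles $\vartheta_i$ for which the numbers $e^{2\mathrm i\vartheta_i}$ are distinct. The restrictions of the harmonics to this circle include $e^{\mathrm im\vartheta}$ for $m=l,l-2,l-4$, and we get a nonzero Vandermonde determinant. Moreover $G_l\to I$ as $l\to\infty$, locally uniformly in $(y,z)$, by \eqref{bern}. So $G_l\ge cI$ for all $l\ge2$, locally uniformly, and the part of $h^n$ of degree at least $2$ tends to zero in $L^2_{\rm loc}$.

For $l=0$ and $l=1$, using $k(x)e_0=k(y)e_1+k(z)e_2$, we find
\[
h^n_{00}(x)-h^n_{00}(y)-h^n_{00}(x-y)\to0,\qquad\frac{h^n_{1m}(x)}{k(x)}-\frac{h^n_{1m}(y)}{k(y)}\to0
\]
in $L^2_{\rm loc}(\{0<y<x\})$. Pass to a subsequence along which these four coefficients converge weakly, and average the two relations over $y\in[x/3,2x/3]$. The averaged terms converge pointwise and locally boundedly. Hence the coefficients converge strongly, and their limits are continuous and satisfy the relations exactly. The limit of $h^n_{00}$ is thus a multiple of $x$, and that of $h^n_{1m}$ is a multiple of $k(x)$.

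So $h^n\to\beta\cE-b\cdot p$ in $L^2_{\rm loc}$, and almost everywhere along a subsequence. By Fatou's lemma $\lim f^n$ is integrable, so $\beta\cE-b\cdot p>0$ almost everywhere. This forces $\beta>0$ and $|b|\le\beta$.
\end{proof}

The next lemma compares gain and loss through the entropy dissipation, in the manner of DiPerna and Lions \cite{DL}.

\begin{lemma}\label{lem-tight}
The sequence $\cE f^n$ is uniformly integrable and tight in $L^1(\RR^3)$.
\end{lemma}

\begin{proof}
Let $\Pi=f_1f_2/(1+f_1+f_2)$. If $f>2\Pi$, then $-R\ge\frac12f(1+f_1+f_2)$, and the inequality $\log s\ge1-1/s$ gives
\[
D\ge\frac{R^2}{f(1+f_1)(1+f_2)}\ge\frac f4 .
\]
Thus $f\le4D+2\Pi$ on $\cT$. For fixed $p$, average uniformly over $y=\cE(p_1)\in[x/3,2x/3]$ and over the angle around $p$. Denoting this average by a tilde, we have $f\le4\widetilde D+2\widetilde\Pi$.

Fix $\eps>0$. By Lemma \ref{lem-surf} and \eqref{abounds},
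\[
\int_{\{\cE\ge\eps\}}\cE\widetilde D\,dp\le C_\eps\int_\cT D\,d\mu,
\]
which tends to zero along $t_n$. Next, $\Pi\le\min\{f_1f_2,\sqrt{f_1f_2}\}$, so both $\Pi$ and $\Pi^{5/4}$ are at most $(f_1f_2)^{5/8}$. For the triads under consideration with $x\ge\eps$, the cosine $\chi_2(y,z)$ stays away from $1$, since $\chi_2(y,z)\le1/(2k(y)k(z))$ tends to zero at infinity. By \eqref{improve} and H\"older's inequality, for $X\ge\eps$,
\begin{align*}
\int_{\{X\le\cE\le2X\}}\cE\big(\widetilde\Pi+\widetilde\Pi^{5/4}\big)dp
&\le C_\eps X^{1/2}\Big(\int_{X/3}^{4X/3}\av f^{5/8}dy\Big)^2\\
&\le C_\eps X^{5/4}\big(X^{-3/2}\fE\big)^{5/4}=C_\eps\fE^{5/4}X^{-5/8}.
\end{align*}
Summing over dyadic $X$, we see that $\cE\widetilde\Pi$ is uniformly integrable and tight on $\{\cE\ge\eps\}$. Finally, $\int_{\{\cE\le\eps\}}\cE f\,dp\le\eps\fM$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}

\noindent{\bf Convergence.} By Lemmas \ref{lem-limit} and \ref{lem-tight} and Vitali's theorem, every subsequence of $f^n$ has a further subsequence which converges in $L^1(\cE\,dp)$ to an equilibrium \eqref{BE}. This equilibrium has the energy and momentum of $f_0$. If $g,\bar g$ are two such equilibria, then $\int(g-\bar g)(\sigma'(g)-\sigma'(\bar g))\,dp=0$, and so $g=\bar g$. Call the limit $f_\infty$. For the whole sequence we then have
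\begin{equation}\label{hconv}
\av{h^n}(x)\to\beta_\infty x\qquad\text{in }L^2_{\rm loc}(0,\infty).
\end{equation}
By the conservation laws,
\[
\cS[f_\infty]-\cS[f(t)]=\int\big[\sigma(f_\infty)+\sigma'(f_\infty)(f-f_\infty)-\sigma(f)\big]dp ,
\]
and the integrand is nonnegative. The left side is nonincreasing in $t$, and tends to zero by Fatou's lemma along a subsequence of $t_n$. As $\sigma$ is strictly concave, every sequence of times tending to infinity has a subsequence along which $f\to f_\infty$ almost everywhere. Since the energies are equal, Scheff\'e's lemma gives convergence in $L^1(\cE\,dp)$.

\medskip\noindent{\bf Case 1: $\beta>\beta_\infty$.} Let $X\ge1$, and take the sequence $t_n$ for $\delta=1/\Gamma(3X)$. Note that $\delta\Gamma(X)\ge3^{-4}$. Let $t\in[t_n+\delta,t_n+3\delta]$ and $x\in[X,3X]$. By \eqref{duh}, $F(s,y)\ge e^{-3}F(t_n,y)$ for $s\in[t_n,t]$ and $y\le3X$. Hence \eqref{duh}, \eqref{gain} and Jensen's inequality give
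\[
F(t,x)\ge2c_0e^{-6}\big(1-e^{-1/81}\big)\exp\Big(-\frac6x\int_{x/3}^{2x/3}\av{h^n}(y)\,dy\Big).
\]
By \eqref{hconv}, the last exponent tends to $-\beta_\infty x$ uniformly on $[X,3X]$. The intervals $[t_n+\delta,t_n+3\delta]$ cover a half-line. Therefore $F(t,x)\ge c_1e^{-\beta_\infty x}$ on $[X,3X]$ for all large $t$, where $c_1>0$ \emph{does not depend on $X$}. Choose $X$ so that $c_0c_1\ge e^{-(\beta-\beta_\infty)X}$. Lemma \ref{lem-high} then gives $F(t,x)\ge e^{-\beta x}$ for all $x\ge X$ and all large $t$. Theorem \ref{thm-main} covers $x\le X$.

\medskip\noindent{\bf Case 2: $\beta<\beta_\infty$.} Suppose that \eqref{main} holds. Integrate $\log F\le\av f-\av h$ over $[X,X+1]$ at time $t_n$, and let $n\to\infty$. This gives $\log\theta+(\beta_\infty-\beta)(X+\frac12)\le C$ for all $X\ge1$, which is impossible. \qed

\section{A counterexample}\label{sec-counter}

In this section we prove Theorem \ref{thm-counter}. We place a tall and very thin sheet of particles on a remote part of the surface $S'_{v}$. Particles of momentum $v$ merge with them at a very high rate, while outside a small neighborhood of $v$ the sheet has almost no effect. Data concentrated on suitable patches are also used, for a different purpose, in the ill-posedness theory of wave kinetic equations \cite{Zhu}.

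Here the constants $C$ depend only on $\rho$. Set
\[
\phi=(1+\cE)^{-4}e^{-\cE},\qquad w=(1+\cE)^\rho,\qquad\cJ=\cN+\cA .
\]
We have $\phi(x+y)\le e^{-y}\phi(x)$, and $\phi(y)\phi(x-y)\le16(1+y)^{-4}\phi(x)$ for $y\le x/2$. So Lemma \ref{lem-surf} gives
\begin{equation}\label{base}
\cJ[\phi]+\frac{\cA[\phi]+\cB[\phi,\phi]}\phi\le C\kappa(x)(1+x)^{\rho/2}\le C(1+x)^{-1/2}w .
\end{equation}

\begin{lemma}\label{lem-thin}
Let $\psi^n\in C_c(\Rs)$ be nonnegative and decrease pointwise to $\psi$.
\begin{itemize}
\item[(i)] If $\psi$ vanishes outside one point, then $\cJ[\psi^n]/w\to0$ uniformly on $\Rs$.
\item[(ii)] If $\psi$ vanishes outside $S'_v$ and $O$ is an open neighborhood of $v$, then
\[
\frac1{w(p)}\Big(\cJ[\psi^n](p)-2\,\one_O(p)\int_{S'_p}\psi^n\,d\mu_p\Big)\to0\qquad\text{uniformly on }\Rs .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\psi^1$ is bounded by a multiple of $\phi$, by \eqref{base} it suffices to consider $x\le X$. After division by $\kappa(x)$, the three integrals in Lemma \ref{lem-surf}, with $\varphi=\psi^n$, extend continuously to $(x,\omega)\in[0,X]\times\Sph$, with $\chi_1(0,y)=\chi_2(0,y)=k'(y)$. By Dini's theorem it suffices to show that they vanish for $\varphi=\psi$, except for the second integral at $p=v$ in case (ii). For $y\ne x$ the cosines lie in $(0,1)$, so the circles are not reduced to points. This proves (i).

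In case (ii), write $v=k(x_0)\omega_0$. The circle $\{\xi\cdot\omega=\chi_i(x,y)\}$ meets $\{\xi\cdot\omega_0=\chi_2(x_0,y)\}$ in at most two points, unless $\omega=\omega_0$ and $\chi_i(x,y)=\chi_2(x_0,y)$. Suppose that this happens for a set of $y$ of positive measure. By analyticity, the equality then holds on the whole interval of integration. For $i=1$, letting $y\to x$ gives $1=\chi_2(x_0,x)$, which is false; here $\chi_2(x_0,0)=k'(x_0)<1$. For $i=2$, letting $y\to0$ gives $k'(x)=k'(x_0)$, that is, $p=v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-counter}}

\noindent{\bf The initial datum.} Let $x_1=5$, $y_j\ge x_j+3$, $x_{j+1}=x_j+y_j+5$, and $\lambda_j>0$. The numbers $y_j$ and $\lambda_j$ are arbitrary for now. Let $v_j=(k(x_j),0,0)$ and
\[
\Sigma_j=S'_{v_j}\cap\{y_j\le\cE\le y_j+1\},\qquad\Lambda_j=1+\sup_{\{\cE\le x_j+1\}}\cN\big[\lambda_j\one_{\{\cE\le y_j+2\}}\big].
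\]
We choose smooth functions $b_j$ and $g_j$ such that:
\begin{itemize}
\item $0\le b_j\le1$, $b_j=1$ on an open ball $O_j\ni v_j$, and $b_j$ is supported in $\{|\cE-x_j|<1\}$;
\item $0\le g_j\le\lambda_j$, $g_j=\lambda_j$ on $\Sigma_j$, and $g_j$ is supported in $\{y_j-1<\cE<y_j+2\}$.
\end{itemize}
All these supports are disjoint. If $p\in O_j$ and $q\in S'_p\cap\operatorname{supp}g_j$, then $p+q$ lies in none of them, and $\cE(p+q)\ge y_j$. Set $\psi_j=g_j+\Lambda_j^2b_j$, $\Psi^j=\phi+\sum_{i\le j}\psi_i$, and
\[
N_j(p)=2\,\one_{O_j}(p)\int_{S'_p}g_j\,d\mu_p,\qquad B_j(p)=2\,\one_{O_j}(p)\int_{S'_p}g_j(q)\phi(p+q)\,d\mu_p .
\]
Then $B_j\le N_j\le\Lambda_j\one_{O_j}$.

The ratio $\Psi^j/\phi$ is bounded, $\phi(x')/\phi(x)$ is bounded for $|x-x'|\le y_j+2$, and $\cA[\psi_j]=0$ for $x\ge y_j+2$. Therefore
\[
\cA[\psi_j]+\cB[\Psi^j,\Psi^j]-\cB[\Psi^{j-1},\Psi^{j-1}]-B_j\le K_j\,\phi\,\big(\cJ[\psi_j]-N_j\big),
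\]
with a constant $K_j\ge1$ that does not depend on the choice of $b_j$ and $g_j$. Let $0<\eps<1$. By Lemma \ref{lem-thin}, we can shrink first the support of $b_j$ towards $v_j$, and then that of $g_j$ towards $\Sigma_j$, so that
\begin{equation}\label{small}
K_j\big(\cJ[\psi_j]-N_j\big)\le\eps2^{-j}w,\qquad\int e^\cE\psi_j\,dp\le\eps2^{-j}.
\end{equation}
We define
\[
f_0=\phi+\sum_jg_j,\qquad\Phi=f_0+\sum_j\Lambda_jb_j,\qquad\Psi=f_0+\sum_j\Lambda_j^2b_j .
\]
Then $f_0\le\Phi\le\Psi$ and $\int e^\cE\Psi\,dp<\infty$. Summing over $j$ and using \eqref{base}, we get
\begin{equation}\label{sum}
\cA[\Psi]\le Cw\phi,\quad\ \cB[\Psi,\Psi]\le\cB[\phi,\phi]+\eps w\phi+\sum_jB_j,\quad\ \cN[\Psi]\le Cw+\sum_jN_j .
\end{equation}
On $O_j$ we have $B_j\le\Phi$ and $\Phi N_j\le2\Psi$. Hence
\begin{equation}\label{closed}
(1+\Phi)\cA[\Psi]+\cB[\Psi,\Psi]\le Cw\Phi,\qquad\Psi\cA[\Psi]+\Phi\,\cN[\Psi]\le Cw\Psi .
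\end{equation}

\medskip\noindent{\bf Existence.} Let $\mathcal X$ be the set of continuous functions $0\le f\le2\Phi$ on $[0,t_*]\times\Rs$, with the complete metric $\|f-g\|=\sup|f-g|/\Psi$. For $f\in\mathcal X$, the functions $\cA[f]$, $\cB[f,f]$, $\cL[f]$ are continuous. Indeed, by \eqref{small}, the contribution of large energies to the surface integrals is small, locally uniformly in $p$. Let $\hat f\ge0$ solve
\[
\partial_t\hat f+\cL[f]\hat f=\cB[f,f]+(1+f)\cA[f],\qquad\hat f(0)=f_0 .
\]
Put $\eta=\sup_pw\min\{t_*,1/\nu\}$. By \eqref{nu}, $\eta\to0$ as $t_*\to0$. Since $\cL[f]\ge\nu$, Duhamel's formula and \eqref{closed} give $\hat f\le(1+C\eta)\Phi$, so $\hat f\in\mathcal X$ if $t_*$ is small. For $f,g\in\mathcal X$, \eqref{closed} also gives
\[
\big|(\partial_t+\cL[f])(\hat f-\hat g)\big|\le Cw\Psi\|f-g\|,
\]
and so $\|\hat f-\hat g\|\le C\eta\|f-g\|$. Thus, for some $t_*=t_*(\rho)\le1$, there is $f\in\mathcal X$ with $\partial_tf=Q[f]$ and $f(0)=f_0$. Each term in \eqref{split} is at most $C(1+\cE)^4\Psi$. So \eqref{flux} holds, and $f\in C^1([0,t_*];\mathbb L^1_m)$ for every $m$.

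\medskip\noindent{\bf Depletion at $v_j$.} By \eqref{nu} and \eqref{sum}, $\cL[f]\le C(2+y_j)^4$ on $\Sigma_j$. Hence $f\ge\lambda_je^{-C(2+y_j)^4}$ there, and
\[
\cL[f](t,v_j)\ge L_j:=\lambda_je^{-C(2+y_j)^4}\mu_{v_j}(\Sigma_j),\qquad0\le t\le t_* .
\]
In the integral over $S'_{v_j}$ which occurs in $\cB[f,f]$, we use $f(q)\le2(\Psi-g_j)(q)+f(q)\one_{\{g_j>0\}}(q)$. Where $g_j(q)>0$, we have $f(v_j+q)\le2\phi(y_j)$. So at the point $v_j$,
\[
\cB[f,f]\le4\big(\cB[\Psi,\Psi]-B_j\big)+2\phi(y_j)\cL[f]\le C+2\phi(y_j)\cL[f] .
\]
Also $\cA[f]\le C$. If $L_j\ge2C$, the function $\zeta(t)=f(t,v_j)$ therefore satisfies
\[
\zeta'\le\tfrac12\cL[f]\big(4C/L_j+4\phi(y_j)-\zeta\big),\qquad\zeta(0)\le1,
\]
and consequently
\[
f(t,v_j)\le e^{-L_jt/2}+4C/L_j+4\phi(y_j).
\]
We now choose the parameters recursively. Given $x_j$, we take first $y_j$ and then $\lambda_j$ so large that $L_j\ge2C$ and the right side is at most $G(v_j)/j$ for $t\ge1/j$. Then $f(t,v_j)/G(v_j)\to0$ for every $t\in(0,t_*]$.

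\medskip\noindent{\bf The condensate.} Let $m(t)=\int f(t)\,dp$, a $C^1$ function. Since $\phi(y)\phi(z)<\phi(y+z)$, the number $\alpha=\int_\cT\big(\phi(p)-\phi(p_1)\phi(p_2)\big)d\mu$ is positive. By \eqref{weak}, \eqref{small} and \eqref{sum},
\[
m'(0)\ge\int_\cT\big(\phi(p)-\Psi(p_1)\Psi(p_2)\big)d\mu\ge\alpha-\int\big(\cB[\Psi,\Psi]-\cB[\phi,\phi]\big)dp\ge\alpha-C\eps .
\]
Fix $\eps$ so that this is positive, and choose $\fM$ with $m(0)<\fM<\max_{[0,t_*]}m$. The solution of $\dot\tau=\fM-m(\tau)$, $\tau(0)=0$, exists for all time, is strictly increasing, and stays below $t_*$. The pair $\big(f(\tau(t)),\,\fM-m(\tau(t))\big)$ is a solution of \eqref{QB} on $[0,\infty)$ with the required properties. \qed

\begin{remark}\label{rem-opt}
The existence argument also applies with $\Phi=\Psi=\phi$ and any continuous radial datum $0\le f_0\le\phi$. It gives a radial solution $f\le2\phi$ on $[0,t_*]$. If $f_0$ vanishes near the origin, then \eqref{base} gives $f(t,p)\le Ct|p|^{\rho-1}$ for small $p$. So the power $|p|^{\rho-1}$ in Theorems \ref{thm-main} and \ref{thm-point} cannot be improved.
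\end{remark}

\end{document}
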